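\documentclass[onecolumn,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\gc}{\gamma_c}
\newcommand{\ab}{\bar{\alpha}_s}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wo}{w_{\rm out}}

\begin{document}

\title{The average color dipole size and the effective coupling from BFKL evolution with saturation, to all orders in inverse rapidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BFKL fits with a dipole size $1/Q_s(Y)$ take this size and its growth with the rapidity $Y$ as inputs. We derive both from the fixed-coupling Balitsky--Kovchegov equation with the full leading-order kernel. We prove that $\ln Q_s^2$ and the amplitude have asymptotic expansions to all orders in $Y^{-1/2}$ and $\ln Y$. Up to an error $O(Y^{-2})$, the target enters only through a momentum scale and a shift of rapidity. To this accuracy we obtain $Q_s$ in closed form, with four new terms beyond $\ln Y/Y$. As consequences we find $F_2$ with its leading violation of geometric scaling, and the relation between the coupling and the saturation exponent up to $O(Y^{-3})$.
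\end{abstract}

\maketitle

\section{Introduction}

In the color dipole formulation \cite{dipole} of BFKL evolution \cite{BFKL}, a proton probed at rapidity $Y=\ln(1/x)$ is specified by the number and the sizes of its dipoles. Leading-order (LO) fits of $F_2$ with a constant size need a coupling as small as $\alpha_s\simeq0.08$ \cite{early}. Lengyel and Machado \cite{LM} identified the average size with the inverse saturation scale. They set $Q_s^2=\Lambda^2e^{\lambda Y}$, took $\lambda=0.288$ from Ref.~\cite{GBW}, and found $\alpha_s\simeq0.12$. The identification and the form of $Q_s$ were assumptions, $\lambda$ was independent of $\alpha_s$, and the geometric scaling \cite{SGK} of the result was left undecided.

These points can be settled within the Balitsky--Kovchegov (BK) equation \cite{BK}. It is now solved numerically and fitted to HERA data at next-to-leading order \cite{NLO}, and formal expansions exist for running coupling \cite{Beuf}. At fixed coupling, which is the setting of Ref.~\cite{LM}, the standard result for $\ln Q_s^2$ consists of terms in $Y$, $\ln Y$ \cite{MT} and $Y^{-1/2}$ \cite{MP}. The last one comes from the formal theory of fronts \cite{EvS}. The list of universal terms was taken to stop there, because a shift of $Y$ produces a term in $1/Y$ \cite{MP}.

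More is known for related front equations. A term $\ln Y/Y$, expected to be general, was found in a lattice model \cite{BD}. It was then derived from a sum rule for the Fisher--KPP equation \cite{BBD}, the diffusive approximation of BK. For that equation the terms $Y^{-1/2}$ and $\ln Y/Y$ are proved \cite{NRR,Graham}, and Graham predicted an expansion to all orders \cite{Graham}. The rigorous results we know for nonlocal kernels concern the $\ln Y$ term and the constant \cite{nonlocal}. A recent numerical study of BK found that changing the target mainly translates and delays the front. It lists the expansion for the full kernel as an open problem \cite{Spezzano}.

In this paper we prove the expansion to all orders for the full LO kernel. We show that, once the shift of $Y$ is counted as a parameter, everything larger than $Y^{-2}$ is universal, and we compute it. The result is Eqs.~(\ref{main}) and (\ref{explicit}). The matching of an inner to an outer expansion, with constants chosen to remove diffusive modes, follows Refs.~\cite{NRR,Graham}, and the sum rule is that of Ref.~\cite{BBD}. We add an estimate for the nonlocal kernel that can be iterated to any order, and a parametrization in which the sum rule is easily solved. Section II contains the derivation. Section III collects the results for $Q_s$, $F_2$ and the coupling.

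\section{The dipole amplitude at large rapidity}

Let ${\cal N}(r,Y)$ be the amplitude for a dipole of size $r$ to scatter on a homogeneous target, and let $u=\int_0^\infty (dr/r)J_0(k_\perp r)\,{\cal N}$. With $L=\ln k_\perp^2$, $t=\ab Y$ and $\ab=\alpha_sN_c/\pi$, the BK equation is \cite{BK}
\begin{equation}
\partial_tu=\chi(-\partial_L)u-u^2,\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).
\label{bk}
\end{equation}
Define $\gc\simeq0.6275$ by $\gc\chi'(\gc)=\chi(\gc)$, and put $v=\chi'(\gc)\simeq4.883$ and $D=\chi''(\gc)/2\simeq24.26$. We assume only that the initial amplitude $u_0\not\equiv0$ is continuous and that, for some $\gamma_0>\gc$,
\begin{equation}
0\le u_0\le C(1+|L|)\quad(L<0),\qquad 0\le u_0\le Ce^{-\gamma_0L}\quad(L\ge0).
\label{init}
\end{equation}
This includes the model of Ref.~\cite{GBW} and allows the perturbative $1/k_\perp^2$ tail. Below, $c$, $C$, $K$, $M$ and $\vartheta$ are positive constants that may change from line to line.

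The function $w(t,y)=e^{\gc y}u(t,vt+y)$ obeys
\begin{equation}
\partial_tw=Aw-e^{-\gc y}w^2,\qquad Ae^{py}=a(p)e^{py},\qquad a(p)=\chi(\gc-p)-v(\gc-p)=Dp^2+O(p^3).
\label{weq}
\end{equation}
The integral representation of $\psi$ gives
\begin{equation}
Af(y)=\int d\nu\,\frac{e^{(1-\gc)\nu}}{|e^\nu-1|}\,\big[f(y+\nu)-f(y)-\nu f'(y)\big].
\label{levy}
\end{equation}
Thus $A$ generates a process $X_s$ with independent increments of mean zero and variance $2Ds$. It has exponential moments for $\gc-1<{\rm Re}\,p<\gc$. In closed substrips, ${\rm Re}\,a(p)\le a({\rm Re}\,p)-c\ln(1+|{\rm Im}\,p|^2)$, and $|a(p)|$ grows linearly with $|{\rm Im}\,p|$. We may therefore fix $0<\eta<1-\gc$ such that $p=0$ is the only zero of $a$ in $|{\rm Re}\,p|\le\eta$.

Solutions are understood in integral (Duhamel) form. They exist as monotone limits of solutions with $e^{-\gc y}$ truncated. By the Feynman--Kac formula, an equation $\partial_tf=(A-V)f$ with $V\ge0$ is solved by averaging over paths of $X$ killed at rate $V$. The difference of two nonnegative solutions of Eq.~(\ref{weq}) obeys such an equation. Hence the usual comparison principle holds, and it holds on a half-line if the ordering is known on the complement. Constants are supersolutions, and so is $Ke^{\beta y}$ on $y\le0$ when $K\ge a(\beta)$. This gives, for all $t$,
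\begin{equation}
0\le w\le\min(M,K_\beta e^{\beta y}),\qquad 0<\beta<\gc .
\label{apriori}
\end{equation}

\medskip\noindent\emph{The traveling wave.}
Fix a smooth nondecreasing step $\theta(z)$, equal to 0 for $z\le0$ and to 1 for $z\ge1$. Let $\cC$ be the space of functions $f=\theta P_f+\tilde f$, where $P_f$ is a polynomial and $e^{-pz}\tilde f$ is bounded with all its derivatives for every $-\eta<p<\gc$. This space is closed under $\partial_z$ and $A$, with $P_{Af}=a(\partial_z)P_f$. If $f,g\in\cC$, then $e^{-\gc z}fg$ is in $\cC$ and has no polynomial part.

We need a regularity property. Suppose that $f=O(e^{\beta z})$ on the whole line for every $0<\beta<\gc$, and that $Af=g+e^{-\gc z}ff_1$, where $g\in\cC$ and either $f_1=f$ or $f_1\in\cC$. Then $f\in\cC$. Indeed, by the linear growth of $a$, each use of the equation gains one square-integrable derivative of $e^{-\beta z}f$. The right side is therefore in $\cC$. Dividing its two-sided Laplace transform by $a(p)$ continues the transform of $f$ to ${\rm Re}\,p>-\eta$, with a pole only at $p=0$. Shifting the inversion contour across this pole gives the claim.

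Put $z_+=z\theta(z)$ and $\varphi=e^{-\eta z_+/2}$. At large $z$, Eq.~(\ref{levy}) shows that $Az_+$ and $A\varphi-a(-\eta/2)\varphi$ are $O(e^{-(1-\gc)z})$. There $A\varphi$ and $A(\varphi\pm z_+)$ exceed $c\varphi$, and they are bounded everywhere. Taking first $M$ and then $K$ large, it follows that
\[
\overline W=\min\big(M+z_+-\varphi,\;Ke^{\gc z/2}\big),\qquad \underline W=\max\big(0,\;z_++\varphi-M\big)
\]
are an ordered supersolution and subsolution of Eq.~(\ref{weq}), and that $e^{-\gc z}\overline W$ decreases. The solution starting from $\overline W$ decreases in time to a stationary solution $W\ge\underline W$. The wave $U=e^{-\gc z}W$ is nonincreasing, by comparison with translates, and hence is positive.

Moreover $U(-\infty)>a(\beta)$ for $0<\beta<\gc$. This is trivial if $U$ is unbounded, and otherwise follows from $a(\beta)\int e^{-\beta z}W=\int e^{-\beta z}UW$. So $Ce^{\beta z}$ is a barrier for $A-U$ on a left half-line, and $W=O(e^{\beta z})$. By regularity $W\in\cC$. Since $W=z+O(1)$ at large $z$, we can translate $U$ so that $P_W=\kappa z$ with $\kappa>0$.

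Next, for every $g\in\cC$ we can solve
\begin{equation}
(A-2U)f=g,\qquad f\in\cC,\qquad P_f(0)=0 .
\label{lin}
\end{equation}
Subtracting from $f$ a term $\theta P$ with $a(\partial_z)P=P_g$ reduces the problem to $|g|\le C\varphi$. For large $M$ one has $(2U-A)(M-\varphi)\ge c\varphi$. Hence $f=-\int_0^\infty e^{s(A-2U)}g\,ds$ converges and is bounded. The same barrier and regularity give $f\in\cC$. Finally, $Z=\gc W-W'=-e^{\gc z}U'$ solves the homogeneous equation and has $P_Z(0)=-\kappa$. Adding a multiple of $Z$ gives $P_f(0)=0$.

\medskip\noindent\emph{An approximate solution to any order.}
We look for a front at $y=\delta(t)$, with
\begin{equation}
\delta(t)\sim-\frac{3}{2\gc}\ln t+d_0+\sum_{j\ge1}t^{-j/2}\,d_j(\ln t),
\label{delta}
\end{equation}
where $d_0$ is a constant and the $d_j$ are polynomials. Near the front write $w=e^{\gc\delta}\Phi(t,z)$, with $z=y-\delta$. Give the derivative $\delta^{(i)}=O(t^{-i})$ the weight $i$, and expand $\Phi=\sum_n\Phi_n$ by weight, starting from $\Phi_0=W$. Equation (\ref{weq}) becomes
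\begin{equation}
(A-2U)\Phi_n=\partial_t\Phi_{n-1}+\dot\delta\,(\gc-\partial_z)\Phi_{n-1}+e^{-\gc z}\sum_{0<i<n}\Phi_i\Phi_{n-i}.
\label{inner}
\end{equation}
We solve it recursively by Eq.~(\ref{lin}). Each $\Phi_n$ is a polynomial of weight $n$ in $\dot\delta,\ddot\delta,\dots$, with coefficients in $\cC$ that do not depend on the target. In particular $\Phi_1=\dot\delta\,W_1(z)$. Let $P(t,z)$ be the polynomial part of $\Phi$. Then $P(t,0)=0$, and $e^{\gc\delta}P$ formally solves the linear equation $\partial_tw=Aw$.

Ahead of the front we use exact solutions of that linear equation,
\begin{equation}
\wo=\sum_{j\ge1}F_j(\partial_\sigma)G_\sigma\Big|_{\sigma=j},\qquad G_\sigma(t,y)=\int_{{\rm Re}\,p<0}\frac{dp}{2\pi i}\,(-p)^\sigma e^{py+a(p)t},
\end{equation}
with polynomials $F_j$. Let $g_\sigma(y)$ be the same integral with $a(p)t$ replaced by $Dp^2$. Then
\[
g_\sigma(0)=\Big[2D^{(\sigma+1)/2}\,\Gamma\big(\tfrac{1-\sigma}{2}\big)\Big]^{-1},\qquad g_1'(0)=-g_2(0)>0 .
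\]
Rescaling $p$ by $t^{-1/2}$ and expanding the exponential gives
\[
G_\sigma=t^{-(\sigma+1)/2}\big[g_\sigma(y/\sqrt t)+O(t^{-1/2}e^{-y/\sqrt t})\big],\qquad y\ge-\sqrt t .
\]
In the same way $t^{(\sigma+1)/2}G_\sigma$ has an expansion in powers of $t^{-1/2}$ that starts with $g_\sigma(0)$. Its coefficients are polynomials in $y$, and its remainders are polynomially bounded in $y$. Both expansions may be differentiated in $t$, $y$ and $\sigma$.

We impose, as identities between series,
\begin{equation}
\wo(t,\delta)=0,\qquad \partial_y\wo(t,\delta)=e^{\gc\delta}\,\partial_zP(t,0).
\label{match}
\end{equation}
At order $t^{-(j+1)/2}$, the first condition prescribes $F_j(\partial_\sigma)[t^{-(\sigma-j)/2}g_\sigma(0)]_{\sigma=j}$ as a polynomial in $\ln t$ built from $F_1,\dots,F_{j-1}$ and $d_0,\dots,d_{j-2}$. This is a triangular system for the coefficients of $F_j$. For even $j$ it has a unique solution, because $g_j(0)\ne0$. For $j=2k-1$, the function $g_\sigma(0)$ has a simple zero at $\sigma=j$, so a solution exists and its constant term $c_k$ is free. The second condition at order $t^{-(j+2)/2}$ then determines $d_{j-1}$. At the first step $F_1=c_1$ and $\kappa e^{\gc d_0}=c_1g_1'(0)$. Thus Eq.~(\ref{match}) can be solved to all orders for any $c_1>0$ and any real $c_2,c_3,\dots$.

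The series $\wo-e^{\gc\delta}P$ then vanishes identically. Its leading coefficient would be a polynomial in $z$ annihilated by $a(\partial_z)$, hence a linear function, and by Eq.~(\ref{match}) its value and slope at $z=0$ are zero.

Truncate all series at a high order and set
\begin{equation}
w_N=\theta(z)\,\wo+e^{\gc\delta}\,(\Phi-\theta P),\qquad \|f\|_t=\sup_y\,e^{|y|/\sqrt t}\,|f(t,y)| .
\label{wN}
\end{equation}
The residual $R_N=\partial_tw_N-Aw_N+e^{-\gc y}w_N^2$ obeys two bounds. First, $w_N=e^{\gc\delta}\Phi+\theta(\wo-e^{\gc\delta}P)$, so $|R_N|\le Ct^{-2N}(1+|z|)^K$ for any given $N$ if the truncation order is high enough. Second, $\wo$ is a bounded exact solution of the linear equation and $\Phi-\theta P$ decays exponentially on both sides, so $|R_N|\le Ce^{-\eta|z|/2}$. The geometric mean of the two bounds gives $\|R_N\|_t=O(t^{-N})$.

As a last step we multiply the $\Phi_n$ with $n\ge1$ by $\theta(z+K\ln t)$. This changes $\|R_N\|_t$ by $O(t^{-\gc K/2})$, which is harmless for large $K$. Since $|\Phi_n|\le C_\beta t^{-n}e^{\beta z}$ for every $0<\beta<\gc$, the function $u_N=e^{-\gc y}w_N$ now satisfies, at large $t$,
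\begin{equation}
u_N\ge U(z)/2\qquad\text{for }z\le\ln^2t .
\label{pos}
\end{equation}

\medskip\noindent\emph{Diffusion against a soft wall.}
Let $\phi_k(\xi)=g_{2k-1}(\xi)$ for $\xi>0$, and $\phi_k=0$ otherwise. On $\xi>0$ this is an odd Hermite polynomial times a Gaussian, and only $\phi_1$ keeps one sign. The functions $t^{-k}\phi_k(y/\sqrt t)$ solve $\partial_tf=D\partial_y^2f$ on $y>0$ with an absorbing boundary. Suppose that for large $t$
\begin{equation}
\partial_tf=(A-V)f+R,\qquad 0\le V\le Ce^{-\gc y},\qquad V\ge c\ \text{ for }y\le-\ln^2t,\qquad \|R\|_t=O(t^{-N}),
\label{wall}
\end{equation}
with $N\ge4$ and $\|f\|_t$ finite. We claim that either $\|f\|_t=O(t^{2-N})$, or
\begin{equation}
\big\|f-b\,t^{-k}\phi_k(y/\sqrt t)\big\|_t=O(t^{-k-\vartheta})
\label{mode}
\end{equation}
for some $b\ne0$ and some integer $1\le k\le N-2$.

To prove this, take a large $T$ and $T\le\Delta\le3T$. Let $\cK$ be the propagator of $A-V$ from $T$ to $T+\Delta$. Thus $\cK g(y)=\mathbb{E}_y[g(X_\Delta);\,t_*>\Delta]$, where $t_*$ is the killing time. Let $\cK_0$ be the propagator of $D\partial_y^2$ with absorption on $y\le0$. We first show that
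\begin{equation}
\sup|\cK g-\cK_0g|\le CT^{-1/8}\qquad\text{if }|g|\le1 .
\label{tv}
\end{equation}
By Fourier inversion, the density of $X_s$ at large $s$ differs uniformly by $O(1/s)$ from the Gaussian of variance $2Ds$. Integrating over a range $s^{3/4}$ and using Chebyshev's inequality outside it, the two laws differ by $O(s^{-1/4})$ in total variation.

Put $\ell=T^{1/8}$. Outside an event of probability $O(Te^{-c\ell})$, three things hold. The path moves by less than $\ell$ in every time interval of length $2\ell$, by the exponential moments. It is not killed at a point $y>\ell$. It does not survive a time $\ell$ in the region $y\le-\ell$. A path starting below $-2\ell$ is therefore killed, which proves Eq.~(\ref{tv}) there. Any other path stays above $-3\ell$ while alive, and $|X_{t_*}|\le3\ell$ if it is killed.

Let $g^o$ be the odd function equal to $g$ on $y>0$. For $y\ge-2\ell$ the Gaussian approximation gives $\mathbb{E}_y\,g^o(X_\Delta)=\cK_0g(y)+O(T^{-1/4})$. We split this average into three parts.
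\begin{itemize}
\item Surviving paths give $\cK g(y)$, up to twice the probability that $-3\ell\le X_\Delta\le0$. This probability is $O(\ell/\sqrt T)$.
\item Paths with $t_*\le\Delta-\sqrt T$ restart at $t_*$ within $3\ell$ of the origin and run for a time at least $\sqrt T$. As $g^o$ is odd, the strong Markov property bounds their contribution by $C(\ell\,T^{-1/4}+T^{-1/8})$.
\item The remaining paths end in $|X_\Delta|\le4T^{3/8}$, except with probability $O(T^{-1/4})$. Ending there has probability $O(T^{-1/8})$.
\end{itemize}
This proves Eq.~(\ref{tv}). The moments of $e^{2|y-y'|/\sqrt T}$ under both kernels are bounded. The Cauchy--Schwarz inequality therefore gives $\|(\cK-\cK_0)g\|_{T+\Delta}\le CT^{-1/16}\|g\|_T$.

Now let $T_n=2^nT$ and $f_n(\xi)=f(T_n,\xi\sqrt{T_n})$, with the norm $\sup e^{|\xi|}|f_n|$. We have shown that
\[
f_{n+1}=Sf_n+E_n,\qquad \|E_n\|\le C\big(2^{-n/16}\|f_n\|+2^{-n(N-1)}\big),
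\]
where $S$ is $\cK_0$ for one doubling of time, in the variable $\xi$. For $\xi,\xi'>0$ and $\omega=2^{-n/2}$, the kernel of $S^n$ is
\[
\frac{\omega}{\sqrt{1-\omega^2}}\left[g_0\!\left(\frac{\xi-\omega\xi'}{\sqrt{1-\omega^2}}\right)-g_0\!\left(\frac{\xi+\omega\xi'}{\sqrt{1-\omega^2}}\right)\right].
\]
Its Taylor expansion in $\omega$ is Mehler's series. It gives $S^n=\sum_{k=1}^{j}2^{-nk}\Pi_k+O(2^{-n(j+1)})$ in operator norm, where $\Pi_k$ is a bounded projection on $\phi_k$.

Insert this in $f_n=S^nf_0+\sum_{i<n}S^{n-1-i}E_i$. Gronwall's inequality shows first that $\|f_n\|$ is bounded. Next, if $\|f_n\|=O(2^{-n\alpha})$, summing the geometric series gives
\[
f_n=\sum_{1\le k<\alpha'}b_k2^{-nk}\phi_k+O(2^{-n\alpha'})
\]
for every noninteger $\alpha'\le\min(\alpha+\frac1{16},N-1)$. We repeat this until some $b_k\ne0$ or $\alpha'>N-2$. The freedom in $\Delta$ covers the times between the $T_n$, and the claim follows.

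\medskip\noindent\emph{Convergence.}
The difference $f=w-w_N$ satisfies Eq.~(\ref{wall}) with $V=u+|u_N|$ and $R=(|u_N|-u_N)f-R_N$, where $u=e^{-\gc y}w$. The bounds on $V$ follow from Eqs.~(\ref{apriori}) and (\ref{pos}). The first term of $R$ is $O(e^{-\gc y})$ and is supported in $z\ge\ln^2t$, so its norm decays faster than any power. The norm of $f$ is finite because $w\le e^{tA}w(0)$. Taking any $c_1>0$, we conclude that $w=b\,t^{-1}\phi_1+O(t^{-1-\vartheta})$ in norm, for some $b\ge0$.

In fact $b>0$. By Eq.~(\ref{apriori}), $w$ is bounded below by the solution $\underline w>0$ of Eq.~(\ref{wall}) with $V=Me^{-\gc y}$, $R=0$ and the same initial data. Apply Eq.~(\ref{tv}) to the indicator function of $[\sqrt T,2\sqrt T]$. It shows that the minimum of $\underline w$ on $1\le y/\sqrt t\le2$ loses at most a constant factor when $t$ doubles. So $\underline w$ does not decay faster than every power, and it obeys Eq.~(\ref{mode}). Being positive, it must have $k=1$ and a positive coefficient.

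We choose $c_1=b$, so that $\|f\|_t=O(t^{-1-\vartheta})$. Suppose that $c_1,\dots,c_{k-1}$ have been chosen with $\|f\|_t=O(t^{-k+1-\vartheta})$, where $2\le k<N-2$. Then Eq.~(\ref{mode}) holds for this $k$ with some coefficient $b$, possibly zero. Replace $c_k$ by $c_k+b$. This adds $bG_{2k-1}$ to $\wo$. Otherwise it changes only the $F_j$ with $j\ge2k$ and the $d_j$ with $j\ge2k-2$. Since $e^{\gc\delta}=O(t^{-3/2})$, these other changes alter $w_N$ by $O(t^{-k-1/2}\ln^Kt)$ in norm. Hence $\|f\|_t=O(t^{-k-\vartheta})$ for the new choice, and the induction continues. Different truncations differ only at high order, so the $c_k$ do not depend on $N$.

Thus $\|w-w_N\|_t$ can be made smaller than any given power of $t$. Interpolating with Eq.~(\ref{apriori}), the same holds for $\sup e^{-\beta y}|w-w_N|$ with $0<\beta<\gc$. By Borel's lemma there is a smooth $\delta(t)$ with the expansion (\ref{delta}), differentiable term by term. Define $\ln Q_s^2=vt+\delta(t)$. We have proved that, for every $n\ge1$ and $0<\gamma<\gc$,
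\begin{equation}
\sup_z\;e^{\gamma z}\,\Big|u(t,\ln Q_s^2+z)-e^{-\gc z}\sum_{i<n}\Phi_i(t,z)\Big|=O(t^{-n}).
\label{allorders}
\end{equation}
In particular, the moments of the nonlinear term are
\begin{equation}
\int dL\,(k_\perp^2)^{\gamma}\,u^2=(Q_s^2)^{\gamma}\,n(t,\gamma),\qquad
n=n_0(\gamma)+\dot\delta\,n_1(\gamma)+\frac{n_2(\gamma)}{t^2}+O(t^{-5/2}\ln^Kt).
\label{moments}
\end{equation}
Here $n_0=\int e^{\gamma z}U^2dz$ and $n_1=2\int e^{(\gamma-\gc)z}UW_1dz$. All terms are analytic in $0<{\rm Re}\,\gamma<2\gc$, and the error is locally uniform there.

\medskip\noindent\emph{The coefficients.}
Multiply Eq.~(\ref{weq}) by $e^{-py-a(p)t}$, with $p>0$ small, and integrate over $y$ and $t$. The boundary term at $t=\infty$ vanishes by Eq.~(\ref{apriori}). We obtain the sum rule of Ref.~\cite{BBD} for the present kernel,
\begin{equation}
\int dL\,e^{(\gc-p)L}u_0(L)=\int_0^\infty dt\;e^{-a(p)t+(\gc-p)\delta(t)}\,n(t,\gc-p).
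\label{sumrule}
\end{equation}
The left side is analytic at $p=0$, and so is the contribution of any finite range of $t$. Introduce
\[
\tau=\gc^2D\,\ab\,(Y-Y_0),\qquad \epsilon^2=\frac{a(p)}{\gc^2D},\qquad q=\frac p\gc=\epsilon+q_2\epsilon^2+q_3\epsilon^3+q_4\epsilon^4+\dots,
\]
with $Y_0$ still free. With $\chi_j=2(-\gc)^j\chi^{(j+2)}(\gc)/[(j+2)!\,\chi''(\gc)]$, Lagrange inversion gives
\begin{equation}
q_2=-\tfrac12\chi_1,\qquad q_3=\tfrac58\chi_1^2-\tfrac12\chi_2,\qquad q_4=\tfrac32\chi_1\chi_2-\chi_1^3-\tfrac12\chi_3 .
\label{qs}
\end{equation}

Insert Eq.~(\ref{moments}) in Eq.~(\ref{sumrule}). The term with $\dot\delta$ can be integrated by parts. Apart from an analytic boundary term, it only replaces $n_0$ by $n_0+a(p)n_1/(\gc-p)$, which is analytic and nonzero at $p=0$. The $n_2$ term gives at leading order an analytic function plus a multiple of $\Gamma(\frac{3q-5}2)\,\epsilon^{5-3q}$, which has no logarithm before order $\epsilon^6$. What remains of the integrand is $O(t^{-4+3q/2}\ln^Kt)\,e^{-a(p)t}$ and gives a polynomial plus $o(\epsilon^5)$. The shape of the front has therefore dropped out:
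\begin{equation}
I(\epsilon)\equiv\int^\infty d\tau\;e^{-\epsilon^2\tau+(1-q)\gc\delta}=\text{polynomial in }\epsilon+o(\epsilon^5).
\label{cond}
\end{equation}

This condition fixes $\delta$ up to $O(t^{-2})$ in terms of two constants. Suppose that two functions of the form (\ref{delta}) share $d_0$ and first differ in $d_j$, by a polynomial of degree $l$. The difference of their integrals is governed by $\int^\infty d\tau\,e^{-\epsilon^2\tau}\tau^{(3q-3-j)/2}\ln^l\tau$. It equals a polynomial plus a nonzero multiple of $\epsilon^{j+1}(\ln\epsilon)^{l'}[1+o(1)]$, where $l'=l+1$ for odd $j$ and $l'=l$ for even $j$. If both functions obey Eq.~(\ref{cond}), then $j=1$ and $j=3$ are excluded, while $j=2$ and $j=4$ require $l=0$. A constant in $d_2$ is removed by a shift of $Y_0$, and a constant in $d_4$ contributes $O(t^{-2})$. It is therefore enough to exhibit one solution of Eq.~(\ref{cond}).

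We try $\gc\delta=3\ln\rho+{\rm const}$, where $\rho\simeq\tau^{-1/2}$ is the small root of
\begin{equation}
\tau=\frac1{\rho^2}+\frac{s_1}{\rho}+s_2\ln\rho+s_3\,\rho+s_4\,\rho^2\ln\rho .
\label{rho}
\end{equation}
After an integration by parts, $\epsilon^2I$ is an analytic function plus an analytic multiple of
\[
\tilde I=\int_0^{\rho_1}\frac{d\rho}\rho\,\rho^{3-2\mu}\,e^{-\epsilon^2/\rho^2}\,
e^{-\epsilon^2(s_1/\rho+s_3\rho+s_4\rho^2\ln\rho)},\qquad 2\mu=3q+s_2\epsilon^2,
\]
with $\rho_1$ small and fixed. We need $\tilde I$ to be free of logarithms through order $\epsilon^7$.

Expand the last exponential. Its Taylor remainder after $K$ terms contributes $O(\epsilon^K)$, because of the factor $e^{-\epsilon^2/\rho^2}$. A monomial $\epsilon^{2i}\rho^j\ln^l\rho$ produces logarithms only from order $\epsilon^{3+2i+j}$ on, so we need only those with $2i+j\le4$. We use
\[
\int_0^{\rho_1}\frac{d\rho}\rho\,\rho^\sigma e^{-\epsilon^2/\rho^2}=\tfrac12\Gamma(-\sigma/2)\,\epsilon^\sigma+\sum_{n\ge0}\frac{(-\epsilon^2)^n\rho_1^{\sigma-2n}}{n!\,(\sigma-2n)}
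\]
and its derivative in $\sigma$. The sums are meromorphic in $\epsilon$. The rest is
\begin{align*}
&\tfrac12\,\epsilon^{3-2\mu}\Big\{H+\epsilon^4\big[{\rm const}-s_4\Gamma(-\tfrac52)\ln\epsilon\big]+o(\epsilon^4)\Big\},\\
&H=\Gamma(\mu-\tfrac32)-\epsilon s_1\Gamma(\mu-1)+\tfrac12\epsilon^2s_1^2\Gamma(\mu-\tfrac12)-\tfrac16\epsilon^3s_1^3\Gamma(\mu)-\epsilon^3s_3\Gamma(\mu-2).
\end{align*}
Here $H$ is analytic, $\epsilon^{-2\mu}=1-3\epsilon\ln\epsilon+\dots$ and $\Gamma(-\frac52)=-8\sqrt\pi/15$. The logarithms therefore cancel if $H=(8\sqrt\pi/45)\,s_4\epsilon^3+O(\epsilon^4)$.

Put $m=2\mu/3=q+s_2\epsilon^2/3$. The Taylor series of $\ln\Gamma$ at $\frac12$ and at $1$ give
\begin{align}
&\frac{\Gamma(\mu-\frac32)}{\Gamma(\mu-1)}=-2\sqrt\pi\,m\,e^{r_1m+r_2m^2+r_3m^3+\dots},\nonumber\\
&r_1=\frac52-3\ln2,\qquad r_2=\frac{31+3\pi^2}{8},\qquad r_3=\frac{197}{24}-\frac{27}4\zeta(3).
\label{rs}
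\end{align}
The vanishing of $H$ at $\epsilon=0$ requires $s_1=-2\sqrt\pi$. Write $s_3=4\sqrt\pi B$ and divide $H$ by $\epsilon s_1\Gamma(\mu-1)$. The condition becomes
\[
\frac m\epsilon\,e^{r_1m+r_2m^2+r_3m^3}\big[1-3\pi\epsilon^2(1-m)\big]-1+\pi\epsilon^2\big(\tfrac23-m\big)-B\epsilon^2\big(1+\tfrac34m\big)=\tfrac2{15}s_4\epsilon^3+O(\epsilon^4).
\]
The orders $\epsilon$, $\epsilon^2$ and $\epsilon^3$ give in turn $s_2$, $B$ and $s_4$:
\begin{align}
s_1&=-2\sqrt\pi,\qquad s_2=-3(r_1+q_2),\nonumber\\
s_3&=4\sqrt\pi\,B,\qquad B=q_3+r_2-\tfrac32r_1^2-\tfrac73\pi,\label{ss}\\
s_4&=\tfrac{15}2\Big[q_4+r_3+2r_1(q_3-r_2)-\tfrac13r_1^3+2\pi-\tfrac34B\Big].\nonumber
\end{align}
This completes the derivation.

\section{Results and Conclusions}

\begin{table}[t]
\caption{Values of the closed expressions (\ref{ss}). The diffusive approximation has $q_2=q_3=q_4=0$.}
\label{table}
\begin{center}
\begin{tabular}{|c|c|c|}
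\hline
Coefficient & Full LO kernel & Diffusive approximation\\
\hline
$s_1$ & $-3.54$ & $-3.54$\\
$s_2$ & $-3.03$ & $-1.26$\\
$s_3$ & $-2.59$ & $-0.14$\\
$s_4$ & $-6.61$ & $-0.04$\\
\hline
\end{tabular}
\end{center}
\end{table}

For every target obeying Eq.~(\ref{init}), the BK amplitude and its saturation scale have the expansions (\ref{allorders}) and (\ref{delta}) to all orders. Moreover, there are two constants $\Lambda$ and $Y_0$ such that
\begin{equation}
Q_s^2(Y)=\Lambda^2\,e^{v\ab Y}\,\rho^{3/\gc}\,\big[1+O(Y^{-2})\big].
\label{main}
\end{equation}
Here $\rho$ solves Eq.~(\ref{rho}) with $\tau=\gc^2D\ab(Y-Y_0)$. The coefficients are given by Eqs.~(\ref{qs}), (\ref{rs}) and (\ref{ss}), and their values are in Table~\ref{table}. Inverting Eq.~(\ref{rho}) gives the explicit form
\begin{align}
\gc\ln\frac{Q_s^2}{\Lambda^2}={}&\chi(\gc)\,\ab Y-\frac32\ln\tau-\frac{3\sqrt\pi}{\sqrt\tau}-\frac{3s_2}4\,\frac{\ln\tau}\tau\nonumber\\
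&+\frac{3\sqrt\pi\,s_2\ln\tau+6(s_3-\sqrt\pi\,s_2)+2\pi^{3/2}}{4\,\tau^{3/2}}
+\frac{3s_2^2\ln^2\tau-6(s_2^2+2s_4)\ln\tau}{16\,\tau^2}+O(\tau^{-2}).
\label{explicit}
\end{align}
The first three terms are those of Ref.~\cite{MP}. The fourth is the BK counterpart of the term of Refs.~\cite{BD,BBD,Graham}. For $q_2=0$ its coefficient is $\frac98(5-6\ln2)$, the known Fisher--KPP value. To our knowledge the four terms in the second line are new. They involve $\chi^{(4)}(\gc)$ and $\chi^{(5)}(\gc)$.

Section II applies equally to $A=D\partial_y^2$, with $X$ a Brownian motion. It therefore also proves that Fisher--KPP fronts have an expansion to all orders in $t^{-1/2}$ and $\ln t$, as predicted in Ref.~\cite{Graham}. We have not examined the bound proposed there on the powers of $\ln t$.

The result also holds for the usual definition of $Q_s$ by a fixed value of $u$. The function $Z=-e^{\gc z}U'\ge0$ cannot vanish, since at a zero Eq.~(\ref{levy}) would give $AZ>0=2UZ$. Hence $U'<0$, and by Eq.~(\ref{allorders}) a level of $u$ lies at $z=z_0+z_1\dot\delta+O(t^{-2})$. This changes only $\Lambda$ and $Y_0$.

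Equations (\ref{allorders}) and (\ref{main}) also show that the amplitudes of any two targets agree up to $O(Y^{-2})$, after a rescaling of momenta and a shift of rapidity. This establishes, in momentum space, the translation and delay seen numerically in Ref.~\cite{Spezzano}.

We turn to the structure function. Take the dipole cross section $\sigma_0{\cal N}$ and massless quarks. The standard Mellin transform of the transverse and longitudinal photon wave functions gives
\begin{align*}
&F_2={\cal F}\,Q^2\int\frac{d\gamma}{2\pi i}\,h(\gamma)\,Q^{-2\gamma}\int dL\,e^{\gamma L}u,\qquad {\cal F}=\frac{N_c\,\sigma_0}{4\pi^3}\sum_fe_f^2,\\
&h(\gamma)=\frac{(2+3\gamma-3\gamma^2)\,\Gamma^3(1+\gamma)\,\Gamma^3(1-\gamma)}{(3-2\gamma)\,\Gamma(2+2\gamma)\,\Gamma(2-2\gamma)} .
\end{align*}
Since $h$ decays exponentially along the contour, we may insert Eq.~(\ref{allorders}) with $n=2$. The transforms of $W$ and $W_1$ follow from $AW=UW$ and $AW_1=2UW_1+Z$. For $\gc-\eta<{\rm Re}\,\gamma<\gc$ we obtain
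\begin{equation}
\frac{F_2}{{\cal F}Q^2}=\int\frac{d\gamma}{2\pi i}\,h(\gamma)\left(\frac{Q_s^2}{Q^2}\right)^{\!\gamma}
\left[\frac{n_0(\gamma)+\dot\delta\,n_1(\gamma)}{\chi(\gamma)-v\gamma}+\frac{\dot\delta\,\gamma\,n_0(\gamma)}{[\chi(\gamma)-v\gamma]^2}+O(Y^{-2})\right].
\label{F2}
\end{equation}
The error is uniform on the contour. The functions $n_0$ and $n_1$ are integrals over the universal wave and do not depend on the target.

Equation (\ref{F2}) replaces the ansatz of Ref.~\cite{LM}. It confirms that the photon sees dipoles of size $1/Q_s$, but differs from that ansatz in two respects. First, the factor playing the role of the number of dipoles was assumed there to be regular, whereas $n_0/(\chi-v\gamma)$ has a double pole at $\gc$. Second, the BFKL growth is already contained in $Q_s$, so no further factor $e^{\ab\chi Y}$ appears. Consequently $F_2/Q^2$ tends to a function of $Q^2/Q_s^2$. At fixed $Q^2/Q_s^2$, its violation of scaling is a single universal function times $\dot\delta$, up to $O(Y^{-2})$.

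The coupling and the saturation exponent are then no longer independent. Differentiating the expansion gives
\begin{equation}
\lambda(Y)\equiv\frac{d\ln Q_s^2}{dY}=\ab\left[v-\frac{3\gc D}{2\rho^{-2}+s_1\rho^{-1}-s_2-s_3\rho-2s_4\rho^2\ln\rho}\right]+O(Y^{-3}),
\label{lambda}
\end{equation}
and $\dot\delta=\lambda/\ab-v$ in Eq.~(\ref{F2}). The three-term formula of Ref.~\cite{MP} leaves an error of order $\ln Y/Y^2$ in $\lambda$. Eliminating $\rho$ between Eq.~(\ref{lambda}) and its derivative relates $\alpha_s$, $\lambda$ and $d\lambda/dY$ with no parameter of the target.

In summary, the dipole size and the formula for $F_2$ that were modeled in Ref.~\cite{LM} have been derived from the evolution equation with controlled errors. The target enters through $\sigma_0$, $\Lambda$ and $Y_0$ alone until order $Y^{-2}$, where the next constant $c_3$ appears. These are large-rapidity statements for a homogeneous target, at leading order and fixed coupling. We have made no fit to data and do not claim that the HERA range is asymptotic. Extracting $\alpha_s$ there requires the running coupling and higher-order kernels \cite{NLO,Beuf}, to which the present proof does not extend.

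\end{document}
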